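\documentclass[aps,prd,reprint,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,physics}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Quantum Error Correction Without Extra Qubits for SU(2) Lattice Gauge Theories at Arbitrary Truncation and Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauss's law can protect truncated SU(2) lattice gauge theory against both bit and phase flips with no qubits beyond those that store the electric flux. We give two explicit codes on periodic trivalent lattices with $3N$ links. The first is for $j_{\rm max}=1/2$ and is encoded by one three-qubit gate per vertex. It is a $[[3N,N+1,5]]$ code on honeycomb, triamond and hyperhoneycomb lattices, where the known code with the same stabilizer weight is $[[9N,N+1,3]]$. The second is a $[[3mN,(3m-2)N+1,d]]$ code with $m=\lceil\log_2(2j_{\rm max}+1)\rceil$. It exists for every $j_{\rm max}$ and every $d\geq3$ on large enough lattices and is decoded by majority vote. The Hamiltonian remains local in both codes. We also classify the Pauli stabilizers contained in Gauss's law and determine, up to a constant factor, the smallest range of a Clifford encoding that reaches distance $d$.
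\end{abstract}

\maketitle

\section{Introduction}
Real-time dynamics of non-Abelian gauge theories is one of the main targets of quantum simulation. In the Hamiltonian formulation~\cite{KS}, the qubits that store the gauge field span a larger space than the physical one, which is selected by Gauss's law. This redundancy has been used to detect errors~\cite{Stryker} and to build error correction codes for Abelian and discrete gauge groups~\cite{Rajput,Spagnoli,Carena,Lacambra}.

For SU(2), Yao~\cite{Yao} constructed two codes on trivalent lattices at the lowest truncation $j_{\rm max}=1/2$. For $3N$ links, code I uses $9N$ qubits and has distance 3, and code II uses $12N$ qubits and has distance 4. That work left open how to convert Gauss's law into stabilizers for $j_{\rm max}>1/2$ and how to enlarge the distance systematically.

Later work addressed related questions mainly for Abelian groups. Modi \emph{et al.}~\cite{Modi} reached arbitrary distance in the $\mathbb{Z}_2$ theory by duplicating sites and links, at a qubit cost that grows with the distance. Turco, Spagnoli and Roggero~\cite{Turco} built codes without extra qubits for $\mathbb{Z}_{2^\eta}$ theories. Their stabilizers are diagonal in the electric basis and so do not by themselves detect phase flips. Pato and Klco~\cite{Pato} showed by counting dimensions that the physical space of a truncated U(1) theory need not be a stabilizer code. For SU(2), Bradshaw~\cite{Bradshaw} proposed an approximate recovery from violations of Gauss's law.

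In this work we address both of Yao's questions without adding qubits. We apply a local Clifford circuit to the link qubits, after which the Gauss's law checks respond to phase flips as well as bit flips. The idea of raising the distance at fixed rate by such a circuit is due to Chen, Gorshkov and Xu~\cite{Chen}, who found fermion-to-qubit encodings in this way by computer search. Here we give the circuits in closed form and derive the distances analytically. Continuing the numbering of Ref.~\cite{Yao}, we call the results codes III and IV. In two and three dimensions, code III corrects two errors with one third of the qubits that code I needs to correct one. Code IV covers every truncation and distance. As in Ref.~\cite{Yao}, ancillas for syndrome readout are not counted.

We fix the notation in Sec.~\ref{sec:lgt}. Code III is constructed in Sec.~\ref{sec:code3}, its distance in 2D and 3D is derived in Sec.~\ref{sec:2D3D}, and aperiodic lattices are treated in Sec.~\ref{sec:open}. Section~\ref{sec:gauss} shows which stabilizers Gauss's law provides at higher truncation. Code IV follows in Sec.~\ref{sec:code4}, the optimal range in Sec.~\ref{sec:range}, and our conclusions in Sec.~\ref{sec:conclusions}.

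\section{SU(2) Lattice Gauge Theory on Trivalent Lattices}
\label{sec:lgt}
The lattice is a simple graph with $2N$ vertices and $3N$ links, three at each vertex, that stays connected when any two links are removed. Examples are the periodic chain of $N$ square plaquettes, the periodic honeycomb of $N$ hexagons~\cite{Muller}, and large periodic triamond~\cite{Kavaki} and hyperhoneycomb~\cite{Illa} lattices. In the electric basis each link $\ell$ carries a spin $j_\ell\leq j_{\rm max}$, and
\begin{align}
\label{eqn:H}
H=h_E\sum_\ell j_\ell(j_\ell+1)-h_B\sum_p\square_p\,,
\end{align}
where $h_E$ and $h_B$ depend on the coupling and the geometry. The physical space $\mathcal{H}_{\rm phys}$ is spanned by the configurations that satisfy
\begin{align}
\label{eqn:gauss}
|j_1-j_2|\leq j_3\leq j_1+j_2\,,\qquad j_1+j_2+j_3\in\mathbb{Z}
\end{align}
at every vertex.

The plaquette operator $\square_p$ changes each spin on $p$ by $\pm1/2$. Its matrix elements are products of 6-j symbols that involve these spins and those on the external links of $p$~\cite{Klco,Yao}. We set them to zero if either configuration violates Eq.~\eqref{eqn:gauss} or the truncation at a vertex of $p$.

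We store $2j_\ell$ in binary on $m=\lceil\log_2(2j_{\rm max}+1)\rceil$ qubits. The lowest digit is called the parity qubit, and its Pauli operators are $X_\ell$, $Y_\ell$ and $Z_\ell=(-1)^{2j_\ell}$. The second condition in Eq.~\eqref{eqn:gauss} says that physical states are stabilized by
\begin{align}
G_V=\prod_{\ell\in E(V)}Z_\ell\,,
\end{align}
where $E(V)$ is the set of links at the vertex $V$. The only relation among these operators is $\prod_VG_V=1$, so $2N-1$ are independent. For $j_{\rm max}=1/2$ they stabilize exactly $\mathcal{H}_{\rm phys}$~\cite{Yao}.

Both of our codes encode $\ket{\psi}$ as $U\ket{\psi}$, where $U$ is a Clifford circuit on the same $3mN$ qubits. The stabilizer group is generated by
\begin{align}
\label{eqn:SV}
S_V=UG_VU^\dagger\,.
\end{align}
There are thus $(3m-2)N+1$ logical qubits, and the task is to choose $U$ so that the distance is large.

\section{Code III for $j_{\rm max}=1/2$}
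\label{sec:code3}
\subsection{Stabilizers from Gauss's Law}
We write $\ell\sim\ell'$ if two links share a vertex. To every such pair we apply a controlled-$Z$ gate in the $X$ basis,
\begin{align}
\label{eqn:U3}
U=\prod_{\ell\sim\ell'}\frac{1+X_\ell+X_{\ell'}-X_\ell X_{\ell'}}{2}\,.
\end{align}
The factors commute and $U=U^\dagger$. Each $X_\ell$ is unchanged by $U$, while
\begin{align}
\label{eqn:Zbar}
\overline{Z}_\ell\equiv UZ_\ell U^\dagger=Z_\ell\prod_{\ell'\sim\ell}X_{\ell'}\,.
\end{align}
The construction is in the spirit of codeword stabilized codes~\cite{CWS}, which combine a graph state with a classical code.

Let $1,2,3$ be the links at $V$ and $4,\dots,9$ the six links attached to their far ends. Multiplying three copies of Eq.~\eqref{eqn:Zbar} gives
\begin{align}
S_V=-Z_1Z_2Z_3\,X_4X_5X_6X_7X_8X_9\,.
\end{align}
The weight is nine, as for the vertex stabilizers of code I.

We call the four other vertices adjacent to the ends of a link its \emph{outer} vertices, two on each side. An error $E$ flips $S_V$ exactly when $U^\dagger EU$ anticommutes with $G_V$. Together with Eq.~\eqref{eqn:Zbar}, this gives the syndromes in Table~\ref{tab:1}.

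\begin{table}[t]
\centering
\begin{tabular}{|c|l|}\hline
Error & Vertices where $S_V=-1$\\ \hline
$X_\ell$ & the two ends of $\ell$\\
$Z_\ell$ & the four outer vertices of $\ell$\\
$Y_\ell$ & all six of these vertices\\ \hline
\end{tabular}
\caption{Syndromes of single-qubit errors in code III.}
\label{tab:1}
\end{table}

\subsection{Distance on Plaquette Chain}
Consider a periodic chain with $N\geq5$ and vertices $(n,y)$, where $y\in\{0,1\}$. The number of flipped stabilizers tells whether a single-qubit error is $X$, $Z$ or $Y$. An $X$-error is located by its two ends.

A $Z$-error on the $n$th vertical link $v_n$ flips both vertices in each of the columns $n\pm1$, which fixes $n$ when $N\geq5$. A $Z$-error on the link from $(n,y)$ to $(n+1,y)$ flips
\begin{align}
(n-1,y),\ (n+2,y),\ (n,1-y),\ (n+1,1-y)\,.\nn
\end{align}
These lie in four columns and only the last two are adjacent, which fixes $n$ and $y$.

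A $Y$-error on $v_n$ flips three consecutive vertices in each row, centered at $n$. On a horizontal link it flips four in that link's row and the two facing the link in the other row.

All single-qubit errors therefore have distinct nontrivial syndromes. The operator $X_{v_{n-1}}Z_{v_n}X_{v_{n+1}}$ has trivial syndrome, and it is not a stabilizer because it anticommutes with the logical operator $\prod X_\ell$ around a plaquette containing $v_n$. The code on the chain is thus $[[3N,N+1,3]]$. Its rate matches that of the convolutional codes of Ref.~\cite{Forney}, which are not tied to a gauge theory.

\subsection{Logical Gates and Hamiltonian}
The logical operators are generated by the $\overline{Z}_\ell$ and by products of $X_\ell$ around closed loops. Loops that wind around the lattice create the topological fluxes of Ref.~\cite{Yao}. On any lattice, the encoded Hamiltonian follows from the Pauli expansion of Eq.~\eqref{eqn:H} by the substitution $Z_\ell\to\overline{Z}_\ell$.

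On the chain and the honeycomb, $\square_p$ flips all links of $p$ with amplitude $(-1/2)^{\nu/2}$, where $\nu$ is the (even) number of external links with $j=1/2$~\cite{Yao,Muller}. Absorbing an overall sign into $h_B$, we have on the code space
\begin{align}
H&=\frac{3h_E}{8}\sum_\ell(1-\overline{Z}_\ell)-h_B\sum_p\prod_{\ell\in p}X_\ell\prod_{\ell\in{\rm ext}(p)}\overline{M}_\ell\,,\nn\\
\overline{M}_\ell&=\frac{1+\overline{Z}_\ell}{2}+i\,\frac{1-\overline{Z}_\ell}{2\sqrt2}\,.
\end{align}
An electric term acts on five qubits and a honeycomb plaquette term on 24.

\subsection{Encoding Circuit}
Each factor in Eq.~\eqref{eqn:U3} equals $\exp[i\pi(1-X_\ell)(1-X_{\ell'})/4]$. A link occurs in four factors, so its single-qubit rotations combine to $e^{-i\pi X_\ell}=-1$. Up to a global phase,
\begin{align}
U=\prod_V\exp\Big[\frac{i\pi}{4}(X_1X_2+X_2X_3+X_3X_1)\Big]\,,
\end{align}
where $1,2,3$ are the links at $V$. The encoder is one M{\o}lmer-S{\o}rensen gate~\cite{MS} per vertex, and on a bipartite lattice it has two layers.

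\section{Distance Five in 2D and 3D}
\label{sec:2D3D}
We now show that the same circuit gives distance five in two cases. The first is any lattice with no loop shorter than eight links. This includes large periodic triamond and hyperhoneycomb lattices, whose shortest loops have ten. The second is the periodic $N_x\times N_y$ honeycomb with $N_x,N_y\geq5$. There, two consecutive links change each unit-cell coordinate by at most one, so a loop winding around the torus has at least ten links. In both cases no loop is shorter than six.

Suppose a Pauli error acts on a set $F$ of one to four links and has trivial syndrome. We say that a link of $F$ \emph{covers} the vertices that its error flips according to Table~\ref{tab:1}. Every vertex must be covered an even number of times. We call a link \emph{active} if its error is $Z$ or $Y$. Two vertices covered by one link $f$ are joined by a path of length at most three inside the tree formed by $f$ and its four neighbors.

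We first note that a link $f\neq e$ can cover two outer vertices $x,x'$ of $e$ in only two ways.

(i) If $x,x'$ are adjacent to the same end $v$ of $e$, then $f$ is attached to $v$ and carries $Y$. Indeed, the path between them in the tree of $f$ must be $xvx'$, since otherwise there is a loop shorter than six. So $v$ is an end of $f$. One of $x,x'$ is then the other end of $f$ and one is an outer vertex of $f$, and only $Y$ covers both.

(ii) If $x,x'$ lie on different sides of $e$, then $f$ is active and lies opposite $e$ on a hexagon. Here the path in the tree of $f$ differs from the three-link path through $e$, because every three-link path in that tree has $f$ in the middle. The two paths must therefore form a loop of length six, with $x,x'$ outer vertices of $f$.

If no link is active, $F$ has even degree at each vertex and contains a loop, which is impossible with four links. So there is an active link. The four outer vertices of any active link must be covered by the at most three other links, and one of those covers two. Every active link thus has a partner of type (i) or (ii).

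Suppose first that two active links $e,f$ lie opposite each other on a hexagon, which requires the honeycomb. Draw them vertically with $e$ on the left. Consider the two outer vertices to the left of $e$ and the two to the right of $f$. In the plane, a left one and a right one are at distance four or five. A path of length at most three between them on the torus would close a winding walk of length at most eight, so there is none. No link can therefore cover both a left and a right vertex.

It follows that one of the two remaining links covers the left pair and the other covers the right pair. By (ii), $F$ consists of four consecutive active links in a row of vertical links. Repeating the argument for the two leftmost of them shows that a fifth consecutive link lies in $F$. The row has at least five distinct links, because a row of $k$ links runs alongside a winding loop of length $2k$. This contradicts $|F|\leq4$.

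Otherwise all partners are of type (i). A partner then carries $Y$ and has a partner of its own, so there are two adjacent links $e=pv$ and $f=vq$ that both carry $Y$. Let $\mathcal{N}(x)$ be the set of three neighbors of $x$. By Table~\ref{tab:1}, $Y$ on a link $xx'$ flips $\mathcal{N}(x)+\mathcal{N}(x')$, with sets added modulo two. Hence $Y$-errors along any path from $x$ to $x'$ have the syndrome
\begin{align}
\label{eqn:path}
\mathcal{N}(x)+\mathcal{N}(x')\,.
\end{align}
In particular, $e$ and $f$ together flip the neighbors $p_1,p_2$ of $p$ and $q_1,q_2$ of $q$ other than $v$. These four distinct vertices must be covered by the remaining links.

If no loop is shorter than eight, each $p_i$ is at distance four from each $q_k$. On the honeycomb their distance is even, and it is two only if they lie on the unique hexagon containing $e$ and $f$. We name that exceptional pair $p_1,q_1$. In both cases $p_2$ is at distance four from $q_1$ and $q_2$, and $q_2$ is at distance four from $p_1$ and $p_2$.

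The remaining link that covers $p_2$ thus covers neither $q_1$ nor $q_2$. The last link must cover both of them, so it cannot cover $p_1$, and the former link covers $p_1$ as well. By (i), the two links carry $Y$ and are attached to $p$ and $q$. Then $F$ is a path of four $Y$-errors with distinct ends. Its syndrome~\eqref{eqn:path} is not empty, since two vertices with the same neighbors would lie on a loop of length four. This is again a contradiction.

Every error of weight one to four is therefore detected. The logical operator $\overline{Z}_\ell$ has weight five, so the parameters of code III on these lattices are exactly
\begin{align}
[[3N,\,N+1,\,5]]\,.
\end{align}
For example, the $5\times5$ honeycomb gives $[[75,26,5]]$, where code I gives $[[225,26,3]]$.

\section{Aperiodic Boundary Conditions}
\label{sec:open}
We regard an aperiodic lattice as a subgraph of a periodic one. Its physical states are the physical states of the periodic lattice with $j=0$ on the added links. They form a subspace of the code, so the distance cannot decrease. In code III the additional stabilizers are the $\overline{Z}_\ell$ of the added links.

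A chain of $N\geq4$ plaquettes needs two added links and gives a $[[3N+3,N,3]]$ code. A parallelogram of $N_x\times N_y$ hexagons with $N_x,N_y\geq4$ fits into a torus with one more row and column, and gives a $[[3(N_x+1)(N_y+1),N_xN_y,5]]$ code. The extra qubits scale only with the boundary. The same embedding applies to code IV.

\section{Gauss's Law for $j_{\rm max}>1/2$}
\label{sec:gauss}
Before going to higher truncation, we determine what Eq.~\eqref{eqn:gauss} can provide. We call an encoding \emph{link by link} if it has the form $W=\bigotimes_\ell W_\ell$, where $W_\ell$ is any isometry from the spin states of $\ell$ into some number of qubits. Examples are the binary encoding, code I, and the use of a generic code on each link.

By Menger's theorem, the ends of any link $\ell$ are joined by two further paths $P$ and $P'$ that share no link. On a trivalent lattice they share no interior vertex either. For $0\leq j\leq j_{\rm max}-1$, put spin $1/2$ on $P$, spin $j+1/2$ on $P'$, and zero on all other links except $\ell$. Then
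\begin{align}
\label{eqn:theta}
j_\ell=j\quad{\rm and}\quad j_\ell=j+1
\end{align}
both give physical states.

\subsection{Pauli and Non-Pauli Stabilizers}
Let $O=\bigotimes_\ell O_\ell$ be any product operator, such as a Pauli string, that fixes all of $W\mathcal{H}_{\rm phys}$. Encoded physical configurations are product states, and every spin occurs on every link in one of them, namely a loop of constant spin. Therefore $O_\ell W_\ell\ket{j}=\chi_\ell(j)W_\ell\ket{j}$ with $\chi_\ell(j)\neq0$. Since $O$ fixes the state with all spins zero, we can rescale the factors so that $\chi_\ell(0)=1$.

Comparing the two states in Eq.~\eqref{eqn:theta} gives $\chi_\ell(j+1)=\chi_\ell(j)$. Let $\epsilon_\ell=\chi_\ell(1/2)$. The product of these numbers around any loop is one, since a spin-$1/2$ loop is physical. The three loops formed from $\ell$, $P$ and $P'$ then give $\epsilon_\ell^2=1$. Signs with trivial product around all loops can be written as $\epsilon_{VV'}=\eta_V\eta_{V'}$ with $\eta_V=\pm1$. We conclude that
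\begin{align}
OW=W\prod_{V:\,\eta_V=-1}G_V\,.
\end{align}
This is a lattice version of the fact that the gradings of the fusion rules of a compact group come from its center~\cite{Muger}.

For $j_{\rm max}\geq1$, the configuration with spin 1 on one link and zero elsewhere is fixed by every $G_V$ but violates the triangle inequality. Hence \emph{no link-by-link encoding turns all of Eq.~\eqref{eqn:gauss} into Pauli stabilizers}. Clifford circuits permute Pauli strings, so the same holds if any Clifford circuit follows the encoding. Within this class, the operators~\eqref{eqn:SV} exhaust the Pauli stabilizers contained in Gauss's law.

The rest of Eq.~\eqref{eqn:gauss} can be imposed by non-Pauli stabilizers, as was done for Abelian groups in Ref.~\cite{Turco}. Let $\Pi_V$ project onto the spins at $V$ that obey Eq.~\eqref{eqn:gauss} and the truncation. The operators
\begin{align}
\label{eqn:TV}
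T_V=U(2\Pi_V-1)U^\dagger
\end{align}
commute with each other, with the $S_V$ and with $UHU^\dagger$, and they stabilize exactly $U\mathcal{H}_{\rm phys}$. This space lies inside the Pauli code and inherits its error correction, so the $T_V$ need not be measured.

\subsection{Cost of Link-by-Link Encodings}
A code has distance at least $d$ if every operator on fewer than $d$ qubits is proportional to the identity when projected onto the code space~\cite{KL}. The projector onto $W_\ell\ket{0}$ distinguishes the zero-flux state from a loop through $\ell$. So each link needs at least $d$ qubits, and code I is optimal among link-by-link encodings of distance 3.

For $j_{\rm max}\geq1$, the two states in Eq.~\eqref{eqn:theta} differ on $\ell$ only. Thus $W_\ell\ket{0}$ and $W_\ell\ket{1}$ must by themselves span a code of distance at least $d$. By the quantum Singleton bound, a two-dimensional code of distance $d$ has at least $2d-1$ qubits~\cite{KL,Rains}. A link-by-link encoding therefore needs at least
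\begin{align}
\label{eqn:linkbound}
3(2d-1)N
\end{align}
qubits. For $d=3$ this is $15N$, so the saving of code I does not carry over to higher truncation. Code IV avoids the bound by entangling different links.

\section{Code IV for Arbitrary $j_{\rm max}$ and Distance}
\label{sec:code4}
We fix $d\geq3$ and assume that the lattice is bipartite with $N$ even, as holds for our examples with even periods. Each link belongs to exactly one of the $N$ vertices of the sublattice $A$. We number the links at each $A$ vertex by $1,2,3$ such that each vertex of the other sublattice $B$ has one link numbered 3. This is possible because a regular bipartite graph has a perfect matching.

\subsection{Stabilizers from Gauss's Law}
At each $A$ vertex, two CNOT gates from the parity qubits 1 and 2 onto the parity qubit 3 turn $G_V$ into $Z_3$. We call that qubit the check qubit and the other $\mu=3m-1$ qubits the data qubits.

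We divide the $A$ vertices into blocks of even size. In a block of size $2n$ we label them $(r,\pm)$ with $r\in\mathbb{Z}_n$. The vertex $(r,+)$ has the check qubit $a_r$ and data qubits $u_{r,i}$, and $(r,-)$ has $b_r$ and $w_{r,i}$, where $i=1,\dots,\mu$.

We need $\kappa=6m-1$ subsets $P_0,P_1,\dots,P_\mu,Q_1,\dots,Q_\mu$ of $\mathbb{Z}_n$, each of size $\delta=d-1$, with \emph{distinct differences}. This means that a nonzero element of $\mathbb{Z}_n$ occurs at most once, over all the sets, as a difference of two members of one set. For $d=3$ the sets $\{0,k\}$ with $k=1,\dots,\kappa$ work whenever $n\geq12m-1$.

For general $d$ we adapt a construction of Erd\H{o}s and Tur\'an~\cite{ET}. Choose a prime with $\kappa\delta<p<2\kappa\delta$. For $0\leq k<\kappa$, let the $k$th set consist of the integers
\begin{align}
x_s=\tau+(2\delta-1)(s^2\bmod p)\,,\quad s=k\delta+\tau\,,
\end{align}
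with $0\leq\tau<\delta$. For two members of one set, the residue of $x_s-x_{s'}$ modulo $2\delta-1$ determines $\tau-\tau'=s-s'\neq0$. The difference then determines $s^2-s'^2$ modulo $p$, hence $s+s'$ modulo $p$, and hence $s$ and $s'$. Since $0\leq x_s<4\kappa\delta^2$, the differences stay distinct modulo any
\begin{align}
\label{eqn:n0}
n\geq8(6m-1)(d-1)^2\,.
\end{align}

The stabilizers of the $A$ vertices are
\begin{align}
\label{eqn:S4}
S^X_r&=X(a_r)\prod_{x\in P_0}X(b_{r+x})\nn\\
&\quad\times\prod_{i=1}^{\mu}\Big[\prod_{x\in P_i}X(u_{r+x,i})\prod_{x\in Q_i}X(w_{r+x,i})\Big]\,,\nn\\
S^Z_r&=Z(b_r)\prod_{x\in P_0}Z(a_{r-x})\nn\\
&\quad\times\prod_{i=1}^{\mu}\Big[\prod_{x\in Q_i}Z(u_{r-x,i})\prod_{x\in P_i}Z(w_{r-x,i})\Big]\,.
\end{align}
Each has weight $1+(6m-1)(d-1)$. For fixed $i$, the overlaps of $S^X_s$ with $S^Z_r$ on the $u$ qubits and on the $w$ qubits both equal the number of solutions of $x+y=r-s$ with $x\in P_i$ and $y\in Q_i$. The total overlap on data qubits is therefore even.

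The ingredients of Eq.~\eqref{eqn:S4} are known in coding theory. Distinct differences underlie classical self-orthogonal codes~\cite{Massey,Townsend}, and the exchange of $P_i$ and $Q_i$ follows the bicycle construction~\cite{MacKay}. Reflected difference sets were recently used for quantum convolutional codes~\cite{Nourozi}. The form above is chosen so that a shallow circuit produces it from Gauss's law and the logical operators have minimal weight.

\subsection{Encoding Circuit}
The circuit $U$ has three steps, the last two being a standard stabilizer encoder~\cite{Gottesman}.
\begin{enumerate}
\item Apply the two CNOT gates at each $A$ vertex, and then a Hadamard gate to each $a_r$.
\item For each $r$, apply a CNOT from every data qubit in $S^Z_r$ to $b_r$.
\item For each $r$, apply a CNOT from $a_r$ to every other qubit in $S^X_r$.
\end{enumerate}
After step 1, the operators $G_V$ at $(r,+)$ and $(r,-)$ have become $X(a_r)$ and $Z(b_r)$. Step 2 leaves $X(a_r)$ alone, and step 3 turns it into $S^X_r$.

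Step 2 multiplies $Z(b_r)$ by the data part of $S^Z_r$. Step 3 then adds a factor $Z(a_s)$ for each qubit that this product shares with $S^X_s$. The data qubits contribute an even number of factors, and $b_r$ contributes one if $r-s\in P_0$. The result is $S^Z_r$. Thus Eq.~\eqref{eqn:S4} is exactly the encoded Gauss's law~\eqref{eqn:SV} on $A$, and in particular these operators commute.

The circuit has fewer than $6md$ CNOT gates per $A$ vertex. Within step 2 or step 3 the gates commute and each qubit occurs in $O(md)$ of them, so the depth is $O(md)$. With compact blocks of the size in Eq.~\eqref{eqn:n0}, the gates have range $O[(md^2)^{1/D}]$ in $D$ dimensions, independent of $N$.

\subsection{Logical Gates and Hamiltonian}
Steps 2 and 3 map the Pauli operators of a data qubit $q$ to
\begin{align}
\label{eqn:log4}
\overline{X}(q)&=X(q)\prod_{r:\,q\in S^Z_r}X(b_r)\,,\nn\\
\overline{Z}(q)&=Z(q)\prod_{r:\,q\in S^X_r}Z(a_r)\,.
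\end{align}
Both have weight exactly $d$.

Each term of $H$ commutes with all $G_V$, and hence so does every Pauli string in its expansion. On the parity qubits of an $A$ vertex, such strings are generated by $Z_1,Z_2,Z_3,X_1X_3$ and $X_2X_3$. On the code space these become
\begin{align}
\label{eqn:dict}
&Z_1\to\overline{Z}_1\,,\quad Z_2\to\overline{Z}_2\,,\quad Z_3\to\overline{Z}_1\overline{Z}_2\,,\nn\\
&X_1X_3\to\overline{X}_1\,,\quad X_2X_3\to\overline{X}_2\,.
\end{align}
For the higher digits we simply have $X\to\overline{X}$ and $Z\to\overline{Z}$. For example, the electric energy is $h_E\sum_\ell\overline{j}_\ell(\overline{j}_\ell+1)$ with
\begin{align}
\overline{j}_\ell=\sum_{k=0}^{m-1}2^{k-2}\big(1-\overline{Z}_{\ell,k}\big)\,,
\end{align}
where $\overline{Z}_{\ell,k}$ is the image of $Z$ on the $k$th digit.

The substitution does not increase the number of Pauli strings in $H$, and it multiplies their weights by at most $2d$. It also shows that the stabilizer of a $B$ vertex can be taken to be a product of four operators $\overline{Z}(q)$, of weight at most $4d$.

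\subsection{Distance and Decoding}
Consider $X$-errors in one block. The qubit $b_r$ lies in the single check $S^Z_r$. The qubits $a_r$, $u_{r,i}$ and $w_{r,i}$ lie in the checks $S^Z_s$ with $s$ in $r+P_0$, $r+Q_i$ and $r+P_i$, respectively. Each of them is thus in $d-1$ checks. Two different qubits share at most one check, because two shared checks $s\neq s'$ would give two representations of the difference $s-s'$.

An $X$-error on $b$ qubits alone is detected. If an undetected $X$-error contains some other qubit $q$, each of the $d-1$ checks on $q$ must contain a further erroneous qubit. These are all different, so the weight is at least $d$. The argument for $Z$-errors is the same, with $a$ and $b$ exchanged and the sets reflected.

The $X$ and $Z$ parts of an error are detected separately, so every nontrivial error of weight below $d$ is detected. For a parity qubit $q$, the operator $\overline{Z}(q)$ has weight $d$ and distinguishes physical states. The parameters of code IV are therefore
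\begin{align}
[[3mN,\,(3m-2)N+1,\,d]]\,.
\end{align}
The code exists for $N\geq16(6m-1)(d-1)^2$, and for $N\geq24m-2$ if $d=3$. For $j_{\rm max}=1$ or $3/2$ it reaches distance 3 with $6N$ qubits, compared with at least $15N$ in Eq.~\eqref{eqn:linkbound}.

For $d=2t+1$ the code is decoded by majority vote~\cite{Massey}. To correct $X$-errors, we first flip each qubit other than the $b_r$ for which more than $t$ of its $2t$ checks return $-1$. We update the recorded outcomes for these flips, and then flip $b_r$ wherever $S^Z_r$ is still $-1$.

Suppose that the numbers of $X$-errors and of wrongly reported outcomes in a block add up to at most $t$. For an erroneous qubit, at most $t-1$ of its checks are affected by other faults, so at least $t+1$ return $-1$. For a correct qubit at most $t$ do. Every vote is therefore right, and the only errors left are on those $b_r$ whose outcome was wrongly reported. The same holds for $Z$-errors. One round of measurements thus suffices, and it leaves no more errors than there were wrong outcomes.

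\section{Minimal Range of the Encoding}
\label{sec:range}
Since distance costs no qubits, we ask what it costs in locality. We say that a Clifford unitary $U$ has range $\lambda\geq1$ if it maps operators on any link to operators within distance $\lambda$ of that link. We consider one of the bipartite lattices above in $D$ dimensions, with all periods large. A ball of radius $\lambda$ then has $\Theta(\lambda^D)$ links, and $A$ can be cut into blocks of at least $b$ vertices and diameter $O(b^{1/D})$. All constants below depend only on the lattice type.

For an upper bound we use the Gilbert-Varshamov argument~\cite{CRSS}. On the $3mb$ qubits of a block of $b$ vertices, choose $b$ independent commuting Pauli strings uniformly at random. A given nontrivial error commutes with all of them with probability below $2^{-b}$. There are at most $(9emb/d)^d$ errors of weight below $d$, and this is at most $2^b$ for $b\geq10\,d\log_2(m+1)$. So some choice detects all these errors. Any two lists of $b$ independent commuting Pauli strings are related by a Clifford unitary. We can therefore map the operators $G_V$ of each block to such a choice, which gives distance at least $d$ with $\lambda^D=O[d\log(m+1)]$.

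For a lower bound, let the stabilizers~\eqref{eqn:SV} define a code of distance at least $d\geq3$, and set $t=\lfloor(d-1)/2\rfloor$. The logical operator $UZ_\ell U^\dagger$ has weight $O(m\lambda^D)$. This gives $\lambda^D=\Omega(d)$ when $m$ is below any fixed constant.

For larger $m$, take the at least $c_1m\lambda^D$ qubits in a ball of radius $\lambda$. At most $\rho=\lfloor c_2\lambda^D\rfloor$ of the operators $S_V$ act on them. The $X$-type stabilizers supported in the ball thus form a binary vector space of dimension at most $\rho$. Removing the pivot qubits of a basis leaves $n'\geq c_1m\lambda^D-\rho$ qubits that support no such stabilizer except the identity.

Two different $X$-errors of weight at most $t$ on these qubits have different syndromes, since otherwise their product would be a stabilizer. Hence
\begin{align}
\sum_{i=0}^{t}\binom{n'}{i}\leq2^\rho\,.
\end{align}
For $m$ above a constant we have $n'>\rho\sqrt m$. The inequality then forces $t\leq\rho$, and so $m^{t/2}\leq(n'/t)^t\leq2^\rho$. This gives $\lambda^D=\Omega(d\log m)$.

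The two bounds agree. The smallest range at which the Pauli code~\eqref{eqn:SV} reaches distance $d$ is
\begin{align}
\label{eqn:range}
\lambda_{\rm min}=\Theta\Big(\big[d\log(m+1)\big]^{1/D}\Big)\,.
\end{align}
The upper bound is an existence statement. Code IV uses a longer range in exchange for an explicit circuit and decoder.

\section{Conclusions}
\label{sec:conclusions}
We have shown that the redundancy in Gauss's law suffices for full quantum error correction of SU(2) gauge theory on large trivalent lattices, at every truncation and every distance. The parity condition in Eq.~\eqref{eqn:gauss} supplies all the checks that are needed. The triangle inequalities cannot be made into Pauli stabilizers by link-by-link encodings and Clifford circuits, and they enter instead through Eq.~\eqref{eqn:TV}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
Code & $j_{\rm max}$ & Qubits & Distance & Weight\\ \hline
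I~\cite{Yao} & $1/2$ & $9N$ & 3 & 9\\
II~\cite{Yao} & $1/2$ & $12N$ & 4 & 6\\
III, chain & $1/2$ & $3N$ & 3 & 9\\
III, 2D and 3D & $1/2$ & $3N$ & 5 & 9\\
IV & any & $3mN$ & any $d\geq3$ & $<6md$\\ \hline
\end{tabular}
\caption{Codes on periodic lattices with $3N$ links. The last column is the largest weight of a stabilizer generator.}
\label{tab:2}
\end{table}

Table~\ref{tab:2} compares the codes. Code III also uses fewer than the $5N$ qubits needed if one solves Gauss's law and applies the five-qubit code to each remaining qubit~\cite{Yao}. Larger general-purpose block codes can reach higher rates, but at high truncation there is little left to gain. If $2j_{\rm max}+1=2^m$ with $m\geq2$, every configuration with leading digit 1 on all links obeys the triangle inequalities. Of these, $2^{(3m-5)N+1}$ also obey the parity conditions. Any encoding of $\mathcal{H}_{\rm phys}$, even one with no protection, thus needs more than $(3m-5)N$ qubits, and code IV uses $3mN$.

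Our results concern the codes, their Hamiltonians and the decoding of qubit and readout errors. We have not constructed fault-tolerant circuits for syndrome extraction or time evolution. We also claim no error threshold, since the stabilizer weight of code IV grows with $d$. It would be useful to find explicit codes with bounded stabilizer weight that attain Eq.~\eqref{eqn:range}, and to extend the construction to SU(3) and to dynamical matter.

\end{document}
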